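\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\pa}{\partial}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\GL}{\mathrm{GL}(2,\R)}
\newcommand{\sll}{\mathfrak{sl}(2,\R)}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ad}{ad}

\title{Homogeneous marked contact Engel structures\\ and their curved analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

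\begin{document}
\maketitle

\begin{abstract}
A \emph{marked contact twisted cubic structure} is a contact $5$-manifold with a field of Legendrian twisted cubics and a chosen point on each cubic. It is a \emph{marked contact Engel structure} if the field of cubics is locally the $\mathrm G_2$-invariant one. Manno, Nurowski and Sagerschnig found the five homogeneous marked contact Engel structures with at least six symmetries. We complete their classification: the remaining homogeneous models form twelve explicit one-parameter families, and we determine all equivalences between them. Homogeneity need not be assumed, since five symmetries force it on a dense open set, whereas four do not. We then allow the field of cubics to be curved and classify, on a dense open set, all marked contact twisted cubic structures with at least six symmetries.
\end{abstract}

\tableofcontents

\section{Introduction}

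Let $\mathcal C$ be a contact distribution on a real $5$-manifold $\mathcal M$. The Levi bracket gives each $\mathcal C_x$ a symplectic form up to scale. A \emph{contact twisted cubic structure} is a smooth field of twisted cubics $\gamma_x\subset\mathbb P(\mathcal C_x)$ whose tangent lines are Lagrangian. A \emph{marking} is a section $\sigma$ of $\gamma\to\mathcal M$.

The basic example goes back to Engel. It is $\R^5$ with the contact form $dx_0+x_1dx_4-3x_2dx_3$ and the cubics traced by the directions of
\begin{equation}\label{xi}
\xi_4=\pa_4-t\pa_3+t^2\pa_2-t^3\pa_1-(x_1+3tx_2)\pa_0,\qquad t\in\R\cup\{\infty\}.
\end{equation}
Its symmetry algebra is the split real Lie algebra $\g$ of type $\mathrm G_2$. A marking of a structure locally equivalent to this one is a \emph{marked contact Engel structure}. Locally it is given by one function $t=t(x_0,\dots,x_4)$. It is \emph{integrable} if $J=-\xi_4(t)$ vanishes, and \emph{flat} if it is locally equivalent to $t=0$.

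\subsection{Context and motivation}

Marked contact Engel structures were introduced by Manno, Nurowski and Sagerschnig \cite{MNS} as a $\mathrm G_2$ counterpart of null congruences in Minkowski space. Using Cartan's method, they constructed functions $J,L,M,P,Q,R,S$ whose simultaneous vanishing characterizes flatness \cite[Theorem 1]{MNS}. They showed that there are exactly five homogeneous models with at least six symmetries \cite[Theorem 2]{MNS}. The symmetry algebras are the parabolic subalgebra $\p_1$ (for the flat model), $\fr{sl}(3,\R)$, $\fr{su}(1,2)$, $\sll\oplus\sll$ and a $6$-dimensional solvable algebra. They also gave three homogeneous models with five symmetries, and left open whether there are others.

That classification has three hypotheses: at least six symmetries, homogeneity, and an underlying structure of Engel type. We remove the first, and show that the second is superfluous as soon as there are five symmetries. For six or more symmetries we also remove the third.

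In the Engel case we replace Cartan's reduction by a study of orbits of subalgebras of $\g$ on the flag manifold. The subalgebras of the complex algebra of type $\mathrm G_2$ were classified by Mayanskiy \cite{Ma}. We need real subalgebras together with their normalizers, and derive the relevant ones directly. In the curved case the bound of seven symmetries is due to Kruglikov and The \cite{KT1}, and the uniqueness of the unmarked structure attaining it is due to The \cite{T1}. Our use of the weights of the isotropy to constrain the brackets follows the approach of \cite{T1,T2}.

\subsection{Structure and main results of the article}

Section \ref{sec:setup} describes marked contact Engel structures as hypersurfaces in the flag manifold, and Section \ref{sec:sub} lists the subalgebras that can preserve them. The main results are proved in Sections \ref{sec:class}--\ref{sec:curved}.
\begin{itemize}
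\item The homogeneous marked contact Engel structures with exactly five symmetries are those of Table \ref{tab:engel}, and no two entries are equivalent (Theorem \ref{thm:engel}).
\item A marked contact Engel structure with at least five symmetries is locally homogeneous on a dense open set (Theorem \ref{thm:engel}). The number five is optimal, and no germ has exactly seven symmetries (Corollary \ref{cor:sharp}).
\item There are exactly ten integrable homogeneous models (Corollary \ref{cor:int}). Three are new. Two of these lie in a branch that Table 1 of the arXiv version of \cite{MNS} records as having no homogeneous model.
\item The curved marked contact twisted cubic structures with at least six symmetries consist, on a dense open set, of one model with seven symmetries, and nine one-parameter families and two isolated models with six (Theorem \ref{thm:curved}). This also classifies the multiply transitive unmarked structures.
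\end{itemize}
Curved structures with only five symmetries are not classified here.

\subsection{Conventions and notation}

Everything is real and smooth, and manifolds are connected. A symmetry is a vector field preserving the structure, and the number of symmetries is the dimension of the algebra they form. A structure is \emph{homogeneous} if its local symmetries span every tangent space. We write $\pa_i=\pa/\pa x_i$, and $\spn{\dots}$ denotes a linear span. A subalgebra of $\g$ is \emph{unipotent} if all its elements are nilpotent in $\g$. Numbered references to \cite{MNS} follow the arXiv version of September 2018.

\section{Marked contact Engel structures and the group $\mathrm G_2$}\label{sec:setup}

\subsection{Hypersurfaces in the flag manifold}

Let $G=\mathrm{Aut}(\g)$. Engel's structure is the restriction to a big cell of the invariant structure on $G/P_2$. The total space of $\gamma$ is the flag manifold $F=G/B$, with algebraic coordinates $(x,t)$. The fibres of $\pi_2:F\to G/P_2$ and $\pi_1:F\to G/P_1$ are tangent to $\pa_t$ and $\xi_4$ respectively \cite[Section 5.2]{MNS}. By the Liouville theorem for parabolic geometries \cite[Sections 1.5.2 and 4.2.8]{CS}, every equivalence between connected open subsets of $G/P_2$ comes from $G$, and every local symmetry comes from $\g$.

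Thus a marked contact Engel structure is locally a hypersurface of $F$ transverse to $\pa_t$, taken up to the action of $G$. Its symmetries are the elements of $\g$ tangent to it. It is integrable if and only if it is tangent to $\xi_4$.

The following vector fields preserve both line fields $\spn{\pa_t}$ and $\spn{\xi_4}$, so they belong to $\g$:
\begin{align*}
&Y_0=\pa_0,\quad Y_1=\pa_1-x_4\pa_0,\quad Y_2=\pa_2+3x_3\pa_0,\quad Y_3=\pa_3,\quad Y_4=\pa_4,\\
&N=\pa_t-x_4\pa_3-2x_3\pa_2-3x_2\pa_1-3x_3^2\pa_0,\\
&H_1=t\pa_t+x_3\pa_3+2x_2\pa_2+3x_1\pa_1+3x_0\pa_0,\qquad H_2=x_4\pa_4+x_3\pa_3+x_2\pa_2+x_1\pa_1+2x_0\pa_0,\\
&K=(x_3+tx_4)\pa_t-x_4^2\pa_4-x_3x_4\pa_3-x_3^2\pa_2+(x_0+x_1x_4-3x_2x_3)\pa_1-(x_0x_4+x_3^3)\pa_0 .
\end{align*}
Here $\fr t=\spn{H_1,H_2}$ is a split Cartan subalgebra. The fields $N,Y_4,Y_3,Y_2,Y_1,Y_0,K$ are root vectors for $\alpha,\beta,\alpha+\beta,2\alpha+\beta,3\alpha+\beta,3\alpha+2\beta,-\beta$, with $\alpha$ short. The nonzero brackets of positive root vectors are
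\[
[N,Y_4]=Y_3,\quad [N,Y_3]=2Y_2,\quad [N,Y_2]=3Y_1,\quad [Y_1,Y_4]=Y_0,\quad [Y_3,Y_2]=3Y_0 .
\]
Put
\[
\fr v=\spn{Y_0,Y_1,Y_2},\qquad \fr m=\spn{Y_0,\dots,Y_4},\qquad \fr n=\fr m+\spn N,\qquad \fr n'=[\fr n,\fr n]=\fr v+\spn{Y_3}.
\]
As representatives of the parabolic subgroups we take the normalizers $B=\Norm(\fr n)$, $P_1=\Norm(\fr v)$ and $P_2=\Norm(\spn{Y_0})$ in $G$. We shall use the following transformations.
\begin{itemize}
\item The torus $T=\{(a,b)\}\cong(\R^*)^2$ multiplies $(t,x_4,x_3,x_2,x_1,x_0)$ by $(a,b,ab,a^2b,a^3b,a^3b^2)$.
\item We have $P_2=\GL\ltimes\exp\fr m$. The factor $\GL$ acts on $(x_1,\dots,x_4)$ and $t$ as on the coefficients and the argument of the binary cubic
\[
f=x_1+3x_2t+3x_3t^2+x_4t^3 .
\]
In particular every constant marking, including $t=\infty$, is flat. The reflection in $\alpha$ is represented by $r_\alpha: t\mapsto1/t$, $x_1\leftrightarrow x_4$, $x_2\leftrightarrow x_3$.
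\item The Levi factor $\GL$ of $P_1$ has Lie algebra $\fr t+\spn{Y_4,K}$. With $y=x_3+tx_4$, the field $Y_4-K$ sends the functions $(t,y,x_4)$ to $(-y,t,1+x_4^2)$. Its flow at time $\pi/2$ is a representative $r_\beta:(t,y,x_4)\mapsto(-y,t,-1/x_4)$ of the reflection in $\beta$.
\end{itemize}

If an analytic marking $t(x)$ is algebraic over the field $\R(x_0,\dots,x_4)$, we call its degree over this field the \emph{degree} of the marking. This is an invariant, since $G$ acts by birational maps of $x$ and by fractional linear maps of $t$ with coefficients rational in $x$. Flat markings have degree one.

\subsection{Isotropy of non-integrable structures}

\begin{lemma}\label{lem:J}
Let $\s$ be the symmetry algebra of a homogeneous marking with $J\ne0$. Either $\dim\s=5$, or $\dim\s=6$ and $\s$ has a $5$-dimensional unipotent ideal.
\end{lemma}

\begin{proof}
Let $\fr b$ be the Borel subalgebra fixing a point of the hypersurface, and put $\s_0=\s\cap\fr b$. Then $\s+\fr b=\nu^\perp$ for some $\nu\in[\fr b,\fr b]$, where $\perp$ refers to the Killing form $\kappa$. The hypersurface is transverse to the fibres of $\pi_1$ and $\pi_2$. So both simple root components of $\nu$ are nonzero, that is, $\nu$ is regular nilpotent.

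By \cite{Ko} we may choose a grading by height $\g=\g_{-5}\oplus\dots\oplus\g_5$, with grading element $E$, such that $\fr b=\g_{\ge0}$ and $\nu\in\g_1$. The centralizer of $\nu$ is then $\spn\nu\oplus\g_5$. As $\s_0$ preserves $\nu^\perp$, it preserves $\spn\nu$, and so
\begin{equation}\label{iso}
\s_0\subset\spn{E,\nu}\oplus\g_5 .
\end{equation}

Suppose $0\ne X=a\nu+X_5\in\s_0$ with $X_5\in\g_5$. If $a\ne0$, choose $0\ne V\in\g_{-1}\cap\nu^\perp$ and $V'\in\s\cap(V+\fr b)$. Then $[X,V']\in\s_0$ has $\g_0$-component $a[\nu,V]\ne0$. This is not a multiple of $E$, because $\kappa(E,[\nu,V])=\kappa(\nu,V)=0$ while $\kappa(E,E)>0$. If $a=0$, do the same with $0\ne V\in\g_{-5}$. The $\g_0$-component is now a nonzero multiple of the coroot of the highest root. It is annihilated by the short simple root, so again it is not a multiple of $E$. Both cases contradict \eqref{iso}.

Hence $\s_0$ is zero or is spanned by an element of $E+\g_{>0}$. Such an element is conjugate to $E$, and it has eigenvalues $-1,\dots,-5$ on $\s/\s_0\cong\nu^\perp/\fr b$. The corresponding eigenvectors in $\s$ span a unipotent ideal.
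\end{proof}

\section{Subalgebras of dimension at least five}\label{sec:sub}

The algebras $\h_i$ below are numbered by the rows of Table \ref{tab:engel} in which they will appear.

\subsection{Non-solvable subalgebras}

Consider the $5$-dimensional subalgebras
\[
\h_{11}=\fr t+\spn{Y_4,K,Y_2},\qquad \h_{12}=\fr{gl}(2,\R)+\spn{Y_0}\subset\p_2,\qquad \fr k=\spn{Y_4,K,H_1-2H_2,Y_0,Y_1}.
\]
The Levi factor is an ideal in $\h_{11}$ and $\h_{12}$, but not in $\fr k$. It belongs to a long root in $\h_{11}$ and to a short root in $\h_{12}$. So these three are pairwise non-conjugate.

\begin{lemma}\label{lem:ns}
Let $\s\subsetneq\g$ be a subalgebra with $\dim\s\ge5$.
\begin{enumerate}
\item Either $\s$ is conjugate into $\p_1$ or $\p_2$, or $\s$ is semisimple of type $A_2$ (long roots) or $A_1\times A_1$ (one long and one short pair of roots).
\item If $\s$ is non-solvable, lies in a parabolic subalgebra and has dimension $5$ or $6$, then up to conjugacy it equals $\h_{11}$ or $\h_{12}$, or contains $\fr k$.
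\item If $\s$ preserves a marking, then it has a $5$-dimensional subalgebra.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the algebraic hull of $\s$ has a nonzero unipotent radical, it lies in a proper real parabolic subalgebra \cite{BT}. Otherwise the hull is reductive, of rank at most $2$ and dimension at least $5$. It is then semisimple of rank $2$, and so equals $\s$. Its roots form a proper closed subsystem of rank $2$ in $\mathrm G_2$, which leaves the two stated types.

(2) By the Levi--Malcev theorem we may assume $\s=\sll\ltimes\fr r$. Here $\sll$ is the semisimple part of the standard Levi factor of $\p_i$, and $\fr r$ is a submodule of the radical of $\p_i$, of dimension $2$ or $3$. For $\p_2$ the irreducible summands of the radical have dimensions $1,4,1$, so $\s=\h_{12}$. For $\p_1$ they are $\spn{H_1}$, $\spn{N,Y_3}$, $\spn{Y_2}$ and $\spn{Y_0,Y_1}$. A $2$-dimensional irreducible submodule other than $\spn{Y_0,Y_1}$ generates the $5$-dimensional nilradical of $\p_1$. So either $\fr r=\spn{H_1,Y_2}$ or $\fr r\supset\spn{Y_0,Y_1}$.

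(3) A real solvable algebra has subalgebras of all smaller dimensions. A non-solvable subalgebra of $\p_i$ has a solvable subalgebra of codimension one. This settles the parabolic case.

The maximal compact subalgebra of $\g$ is $\fr{so}(4)$. So in type $A_2$ we have $\fr{sl}(3,\R)$ or $\fr{su}(1,2)$, whose minimal parabolic subalgebras have dimension $5$. In type $A_1\times A_1$ complex conjugation preserves each factor, because the root lengths differ. If both factors were compact, $\s$ would be transitive on $F$ and tangent to no hypersurface. So one factor is $\sll$, which has a subalgebra of codimension one.
\end{proof}

\subsection{Solvable subalgebras}

For a nonzero linear form $\ell$ in $x_1,\dots,x_4$ put
\[
\uu_\ell=\{Y\in\fr m:Y(\ell)=0\},\qquad \uu_*=\fr v+\spn{N+Y_4},\qquad \s_6=\uu_*+\spn{Y_3,H_1+H_2}.
\]
Note that $\uu_{x_4}=\fr n'\subset\s_6$.

\begin{lemma}\label{lem:uni}
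A $4$-dimensional unipotent subalgebra is conjugate to $\uu_*$ or to some $\uu_\ell$. A unipotent subalgebra of larger dimension has a conjugate of $\fr n'$ as an ideal. An element of $G$ that maps one $\uu_\ell$ to another lies in $P_2$. The group $\Norm(\uu_*)$ lies in $B$ and has Lie algebra $\s_6$.
\end{lemma}

\begin{proof}
Every unipotent subalgebra $\uu$ is conjugate into $\fr n$ \cite{BT}. In a nilpotent Lie algebra, maximal subalgebras have codimension one and contain the derived algebra. This proves the second statement.

If $\dim\uu=4$, the same fact gives $[\fr w,\fr w]\subset\uu\subset\fr w$ for some $\fr w=\fr n'+\spn{aN+bY_4}$. If $\uu\subset\fr m$, we may take $\fr w=\fr m$, and then $\uu=\uu_\ell$. Otherwise $a\ne0$, so $[\fr w,\fr w]=\fr v$ and $\uu=\fr v+\spn{N+qY_4+rY_3}$. The flow of $Y_4$ removes $r$. If $q\ne0$, an element of $T$ gives $\uu_*$. If $q=0$, then $r_\beta$ maps $\uu$ to $\fr n'$.

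The third statement follows from $[\uu_\ell,\uu_\ell]=\spn{Y_0}$. Finally $N+Y_4$ is regular nilpotent and so lies in a unique Borel subalgebra. Hence $\Norm(\uu_*)\subset B$, and the brackets above give its Lie algebra.
\end{proof}

To describe the other solvable algebras, put $\varphi=\arctan t\in\R/\pi\mathbb Z$ and
\[
w_1=(x_1+x_3)+\mathrm i(x_2+x_4),\qquad w_3=(x_1-3x_3)+\mathrm i(3x_2-x_4).
\]
Then $4f\cos^3\varphi=\mathrm{Re}(3w_1e^{-\mathrm i\varphi}+w_3e^{-3\mathrm i\varphi})$. Hence the rotations in $\GL\subset P_2$ act by $\varphi\mapsto\varphi+\theta$, $w_k\mapsto e^{\mathrm ik\theta}w_k$. Let $\fr e\subset\p_2$ be spanned by their generator and $H_2$. Define
\begin{gather*}
\h_4=\fr t+\spn{Y_0,Y_1,Y_2},\quad \h_5=\fr t+\spn{Y_0,Y_1,Y_3},\quad \h_6=\fr t+\spn{Y_0,Y_2,Y_3},\quad \h_7=\fr t+\spn{Y_0,Y_1,Y_4},\\
\h_8=\spn{H_1,Y_4-K}+\fr v,\quad \h_9=\fr e+\{Y\in\fr m:Yw_3=0\},\quad \h_{10}=\fr e+\{Y\in\fr m:Yw_1=0\}.
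\end{gather*}

\begin{proposition}\label{prop:solv}
The nilpotent elements of a solvable subalgebra $\h\subset\g$ form an ideal $\uu$ of codimension at most $2$. If $\dim\h=5$, then either $\h$ has a $4$-dimensional unipotent ideal, or it is conjugate to exactly one of $\h_4,\dots,\h_{10}$.
\end{proposition}

\begin{proof}
The complexification $\h_\C$ lies in a complex Borel subalgebra $\fr b$. Its nilpotent elements form the ideal $\h_\C\cap[\fr b,\fr b]$, which is therefore stable under complex conjugation. This gives the first claim.

By Lemma \ref{lem:uni} it remains to treat $\dim\h=5$, $\dim\uu=3$. Then $\h_\C$ maps onto $\fr b/[\fr b,\fr b]$, so $\h$ contains a regular semisimple element of $\g$. Its centralizer in $\h$ maps onto $\h/\uu$, and is therefore a Cartan subalgebra $\fr c$ of $\g$. Thus $\h=\fr c\ltimes\uu$, and the roots of $\uu_\C$ form a closed set $\Sigma$ of three positive roots.

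If $\alpha\in\Sigma$, then $\Sigma$ contains neither $\beta$ nor $\alpha+\beta$, since these would generate too many roots. The reflection in $\beta$ then moves $\Sigma$ into the roots of $\fr m$. So we may assume that $\Sigma$ consists of roots of $\fr m$. It contains the root of $Y_0$, because any three of $Y_1,\dots,Y_4$ include a non-commuting pair. Up to the reflection in $\alpha$, this leaves the sets belonging to $\h_4,\dots,\h_7$.

In these four sets the two outer roots are, respectively, long at $60^\circ$, of different lengths at $90^\circ$, short at $60^\circ$, and long at $120^\circ$. So the sets are inequivalent. The only nontrivial isometry that can preserve $\Sigma$ is the reflection fixing its middle root $\mu$, and it does so except for $\h_5$.

Complex conjugation acts on the roots of $\fr c$ as an isometry preserving $\Sigma$. If it is trivial, then $\fr c$ is split and we obtain $\h_4,\dots,\h_7$. Otherwise $\mu$ is real. Its coroot defines a real grading of $\g$, conjugate to that of $\p_1$ if $\mu$ is short and to that of $\p_2$ if $\mu$ is long. Now $\fr c$ is a non-split Cartan subalgebra of the degree zero part $\fr{gl}(2,\R)$, and is unique up to conjugacy. In the first case $\uu=\fr v$. In the second, $\uu$ is spanned by $Y_0$ and one of the two $\fr c$-invariant planes in degree one. We obtain $\h_8,\h_9,\h_{10}$, which are the non-split forms of $\h_4,\h_6,\h_7$.
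\end{proof}

\section{Classification of marked contact Engel structures}\label{sec:class}

\subsection{The list of models}

Put
\[
m=x_0-3x_2x_3,\qquad \rho=2tx_3^2-m,\qquad \Lambda=m^2-4x_1x_3^3 .
\]
We also need the Hessian, the cubic covariant and the discriminant of $f$:
\begin{gather*}
\eta=(x_1+tx_2)(x_3+tx_4)-(x_2+tx_3)^2,\qquad \Gamma=f\eta_t-\tfrac23f_t\eta,\\
\Delta=(x_1x_4-x_2x_3)^2-4(x_1x_3-x_2^2)(x_2x_4-x_3^2).
\end{gather*}
They satisfy the classical syzygy $\Gamma^2+4\eta^3=\Delta f^2$, see \cite{Ol}. We shall see that the five models of \cite{MNS} are
\begin{equation}\label{five}
t=0,\qquad t=-\frac{x_2}{x_3},\qquad t=-\frac{x_1+x_3}{x_2+x_4},\qquad \eta=0\ \ (\Delta>0),\qquad t=x_4,
\end{equation}
with symmetry algebras $\p_1$, $\fr{sl}(3,\R)$, $\fr{su}(1,2)$, $\sll\oplus\sll$ and $\s_6$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|}
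\hline
Row & Equation for $t$ & Domain & Parameters\\ \hline
1 & $t=x_4^c$;\quad $t=e^{x_4}$;\quad $t=\log x_4$ & $x_4>0$ & $c\ne0,1$\\
2 & $t=x_3^c$;\quad $t=e^{x_3}$ & $x_3>0$ & $c\ne0$\\
3 & $(t-x_4)^2=c(2x_3+x_4^2)$ & $c(2x_3+x_4^2)>0$ & $c\ne0$\\ \hline
4 & $tx_4=cx_3$ & $x_3x_4\ne0$ & $c\ge-\frac12$, $c\ne0$\\
5 & $t^2x_4=cx_2$ & $cx_2x_4>0$ & $c\ne0$\\
6 & $t^3x_4=cx_1$ & $x_1x_4\ne0$ & $-1\le c\le1$, $c\ne0$\\
7 & $tx_3=cx_2$ & $x_2x_3\ne0$ & $-1<c\le1$, $c\ne0$\\ \hline
8 & $t(1+x_4^2)=(c-x_4)x_3$ & $x_3\ne0$ & $c\ge0$\\
9 & $3\varphi\equiv\arg w_3+c \pmod\pi$ & $w_3\ne0$ & $0\le c\le\pi/2$\\
10 & $\varphi\equiv\arg w_1+c \pmod\pi$ & $w_1\ne0$ & $0\le c<\pi/2$\\ \hline
11 & $\rho=c\sqrt{|\Lambda|}$ & $x_3\ne0$, $\epsilon\Lambda>0$ & $\epsilon=\pm1$, $0\le c<\infty$, $(\epsilon,c)\ne(1,1)$\\
12 & $\Gamma=c\sqrt{|\Delta|}\,f$ & $\epsilon\Delta>0$ & $\epsilon=\pm1$, $0\le c\le\infty$, $(\epsilon,c)\ne(1,1)$\\ \hline
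\end{tabular}
\caption{The homogeneous marked contact Engel structures with five symmetries. In row 12, $c=\infty$ means $f=0$. An \emph{entry} is one equation with fixed values of the parameters.}\label{tab:engel}
\end{table}

\begin{theorem}\label{thm:engel}\
\begin{enumerate}
\item Every entry of Table \ref{tab:engel} is homogeneous and has exactly five symmetries. Two germs from the table are equivalent if and only if they belong to the same entry.
\item A marked contact Engel structure with at least five symmetries is, on a dense open set, locally equivalent to one of the models \eqref{five} or to an entry of Table \ref{tab:engel}.
\end{enumerate}
In particular, \eqref{five} and Table \ref{tab:engel} list all homogeneous marked contact Engel structures without repetition.
\end{theorem}

The proof occupies the next three subsections. For (2) it suffices to find a listed model somewhere in every nonempty open set, so we may shrink the domain freely. By Lemma \ref{lem:ns} the marking is invariant under a $5$-dimensional subalgebra $\h$, which we put into one of the normal forms of Section \ref{sec:sub}. The big cell is dense and constant markings are flat. We may therefore assume that $t$ is a finite function with $dt\ne0$.

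We first find the invariant markings of each $\h$, and then compute their full symmetry algebras.

\subsection{Algebras containing no Cartan subalgebra}\label{sec:noCartan}

\emph{The ideal $\uu_\ell$.} Here $t=\psi(\ell)$ with $\psi'\ne0$, and $\h=\uu_\ell+\spn X$ with $X\in\p_2$. The polynomial $\xi_4(\ell)$ in $t$ is a nonzero binary cubic. Since $J=-\psi'\,\xi_4(\ell)$, we note for later use that
\begin{equation}\label{fact}
\text{an integrable marking invariant under some $\uu_\ell$ is constant.}
\end{equation}

Up to $\GL$ there are three cases: $\ell=x_4$ (a triple root), $\ell=x_3$ (a double root), or three distinct complex roots. The stabilizer of $\spn\ell$ in $\GL$ is, respectively, a Borel subgroup, $T$, or a finite extension of the centre. In the first case $\Norm(\uu_\ell)$ acts on the $(\ell,t)$-plane by all maps
\begin{equation}\label{aff}
(\ell,t)\mapsto(a_1\ell+b_1,\ a_2t+b_2),\qquad a_1a_2\ne0 .
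\end{equation}
In the second case it acts by those with $b_2=0$. In the third its identity component fixes $t$. In every case the kernel of the infinitesimal action is $\uu_\ell$. Invariance under $X$ is thus an equation
\begin{equation}\label{ode}
(a\ell+b)\psi'=p\psi+q,\qquad (a,b,p,q)\ne0,
\end{equation}
with $q=0$ in the second case and $p=q=0$ in the third.

As $\psi'\ne0$, both $(a,b)$ and $(p,q)$ are nonzero, which excludes the third case. Solving \eqref{ode} and normalizing by \eqref{aff} gives $t=x_4$ and rows 1 and 2. All of these are homogeneous and non-integrable. The group $\Norm(\uu_\ell)$ identifies no two entries. Indeed, in row 1 it preserves $\psi'\psi'''/(\psi'')^2$, whose values are $\frac{c-2}{c-1}$, $1$ and $2$. In row 2 it preserves $\psi\psi''/(\psi')^2$, whose values are $\frac{c-1}{c}$ and $1$.

\medskip
\emph{The ideal $\uu_*$.} Now $\h\subset\s_6$. If $\h$ is unipotent, it has the ideal $\fr n'$ and has been treated. Otherwise the flow of $Y_3$ conjugates it to $\h_3=\uu_*+\spn{H_1+H_2}$. This algebra is transitive on $\R^5$ where $2x_3+x_4^2\ne0$, and it annihilates
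\[
I=\frac{(t-x_4)^2}{2x_3+x_4^2}.
\]
So the marking is $I=c$. This is $t=x_4$ for $c=0$ and row 3 otherwise. We have $\xi_4\big((t-x_4)^2-c(2x_3+x_4^2)\big)=2(c-1)(t-x_4)$, so only $c=1$ is integrable.

An element of $\Norm(\h_3)$ lies in $B$. After multiplication by an element of $\exp\uu_*$ it fixes the regular element $H_1+H_2$, and so is some $(a,a)\in T$. Thus $\Norm(\h_3)$ preserves $I$. The element $(-1,-1)$ interchanges the two components of a level set $I=c\ne0$.

\medskip
\emph{The algebra $\fr k$.} It is transitive where $x_3\ne0$, and it annihilates $x_2+tx_3$. So $x_2+tx_3$ is constant on the marking, and the flow of $Y_2$ brings the marking to $t=-x_2/x_3$.

\subsection{Algebras containing a Cartan subalgebra}\label{sec:Cartan}

For each of $\h_4,\dots,\h_{12}$ we give a dense open subset of $\R^5$ on which $\h$ is transitive, and an $\h$-invariant function $I(x,t)$. Over this set the local $\h$-orbits in $F$ are exactly the invariant markings, and they are the local solutions of $I=c$.

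We also determine the action of $\Norm(\h)$ on these orbits. Let $\mathrm H$ be the connected group of $\h$, and $\fr c$ its displayed Cartan subalgebra (with $\fr c=\fr t$ for $\h_{11}$ and $\h_{12}$). Cartan subalgebras of a solvable $\h$ are $\mathrm H$-conjugate, and so are the split ones of $\h_{11}$ and of $\h_{12}$. Hence $\Norm(\h)$ is generated by $\mathrm H$ and elements normalizing $\fr c$.

If $\fr c=\fr t$, these elements come from $T$ and from the Weyl group elements preserving the roots of $\h$. If $\fr c$ is non-split, they lie in $P_1$ or $P_2$, because they normalize $\uu=\fr v$ or $[\uu,\uu]=\spn{Y_0}$. They lie in the Levi factor, because $\fr c$ contains the grading element. The normalizer of $\fr c$ in $\GL$ is $\C^*\subset\mathrm H$ extended by one reflection, which can be taken in $T$.

\medskip
\emph{Rows 4--7.} Let $(i,j)=(3,4),(2,4),(1,4),(2,3)$ respectively. The algebra is transitive where $x_ix_j\ne0$, and
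\[
I=t^{j-i}x_j/x_i .
\]
The value $c=0$ is flat. Every other level set is one orbit of $T\cdot\mathrm H$. Since
\[
\xi_4(t^{j-i}x_j-cx_i)=(-t)^{4-i}\big((-1)^{j-i}-c\big),
\]
it is integrable if and only if $c=(-1)^{j-i}$.

In row 4 the additional normalizing element is $r_\beta$, which sends $I$ to $-1-I$. In particular $c=-1$ is flat. In row 5 there is no additional element. In rows 6 and 7 it is $r_\alpha$, which sends $I$ to $1/I$.

\medskip
\emph{Row 8.} The algebra is transitive where $x_3\ne0$, and
\[
I=\frac{t+x_4y}{x_3},\qquad \xi_4I=\frac{t^2+y^2}{x_3^2}\ne0 .
\]
So no level set is integrable. The element $(-1,1)\in T$ interchanges the two components of each level set. The reflection $(1,-1)\in T$ sends $I$ to $-I$.

\medskip
\emph{Rows 9 and 10.} Let $k=3$ or $k=1$ respectively. The algebra is transitive where $w_k\ne0$, and
\[
I=k\varphi-\arg w_k\in\R/\pi\mathbb Z .
\]
The level sets in $F$ are connected because $k$ is odd. The reflection $(-1,-1)\in T$ conjugates $w_k$ and sends $I$ to $-I$. We have $\xi_4w_1=\mathrm i(1+t^2)(1+\mathrm it)$ and $\xi_4w_3=-\mathrm i(1+\mathrm it)^3$. Thus $\xi_4I$ is a nonzero multiple of $\cos I$, and only $c=\pi/2$ is integrable.

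\medskip
\emph{Row 11.} The determinant of $Y_2,Y_4,H_1,H_2,K$ on $\R^5$ is $\pm x_3\Lambda$. The functions $\rho$ and $\Lambda$ are annihilated by $Y_2$ and $Y_4$, and $K\rho=-x_4\rho$, $K\Lambda=-2x_4\Lambda$. The torus multiplies them by $a^3b^2$ and $a^6b^4$. So, with $\epsilon=\mathrm{sign}\,\Lambda$, we take
\[
I=\frac{\rho}{\sqrt{|\Lambda|}},\qquad\text{and find}\qquad \xi_4I=-\frac{\epsilon\sqrt{|\Lambda|}}{4x_3^3}\,(1-\epsilon I^2)^2 .
\]
Only $\epsilon=1$, $c=\pm1$ is integrable.

As $r_\beta\in\mathrm H$, the normalizer is $T\cdot\mathrm H$. It preserves the rational function $\rho^2/\Lambda$, and hence $|I|$ and $\epsilon$. The element $(-1,1)$ changes the sign of $I$. The element $(1,-1)$ interchanges the two components $\pm x_3>0$ of a level set with given $\epsilon$.

\medskip
\emph{Row 12.} The group $\GL$ has two open orbits $\epsilon\Delta>0$ on binary cubics. They are represented by $1+t^3$ and $1-3t^2$. Each representative is fixed by an element of negative determinant, so both orbits are connected. The function
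\[
I=\frac{\Gamma}{\sqrt{|\Delta|}\,f}\in\R\mathbb P^1
\]
is a ratio of covariants of equal degree and order. It is invariant under $\mathrm H$ and changes sign under the other component of $\Norm(\h_{12})=\GL\ltimes\R$.

Over $1+t^3$ we have $I=(1-t^3)/(1+t^3)$, a bijection of $\R\mathbb P^1$. Over $1-3t^2$ we have $I=-\tan3\varphi$, and the three points with a given value are permuted by a rotation fixing the cubic. So each pair $(\epsilon,c)$ gives one $\mathrm H$-orbit.

One computes $\xi_4f=\xi_4f_t=\xi_4\eta=0$ and $\xi_4\eta_t=f$. Thus $\xi_4\Gamma=f^2$, and the syzygy gives $\xi_4\Delta=2\Gamma$. Therefore
\[
\xi_4I=\frac{4\eta^3}{f\Delta\sqrt{|\Delta|}} .
\]
The integrable markings are $f=0$, which is $c=\infty$, and $\eta=0$, which is $\epsilon=1$, $c=\pm1$.

\subsection{The full symmetry algebras}\label{sec:full}

We have shown that a marking with at least five symmetries is, on a dense open set, locally equivalent to an entry of Table \ref{tab:engel}, to $t=0$, to $t=x_4$, or to one of four markings omitted from the table. These four are $c=-1$ in row 7, $c=\pi/2$ in row 10, and $(\epsilon,c)=(1,1)$ in rows 11 and 12.

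The table itself has six integrable entries:
\begin{equation}\label{six}
\text{rows 3 and 5 with } c=1;\quad \text{row 6 with } c=-1;\quad \text{row 9 with } c=\tfrac\pi2;\quad \text{row 12 with } c=\infty,\ \epsilon=\pm1 .
\end{equation}
Their equations are
\begin{gather*}
t^2-2tx_4-2x_3=0,\qquad t^2x_4-x_2=0,\qquad t^3x_4+x_1=0,\\
(x_1-3x_3)(1-3t^2)+(3x_2-x_4)(3t-t^3)=0,\qquad f=0 .
\end{gather*}
Each polynomial has degree one in $x$, with coefficients that are coprime in $\R[t]$, and so is irreducible. Hence the first two markings have degree $2$ and the other four have degree $3$.

\medskip
\emph{Step 1: the markings outside the table.} The marking $t=x_4$ is invariant under $\s_6$. By Lemma \ref{lem:J} this is its full symmetry algebra.

By \cite[Theorem 2]{MNS} there exist homogeneous markings with symmetry algebras $\fr{sl}(3,\R)$, $\fr{su}(1,2)$ and $\sll\oplus\sll$. We use only this existence statement. These markings are not flat, and they are integrable by Lemma \ref{lem:J}. The minimal parabolic subalgebras of the first two algebras have only long roots, so they are conjugate to $\h_7$ and $\h_{10}$ respectively. These two models are therefore the omitted markings of rows 7 and 10.

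Next consider any homogeneous marking invariant under a subalgebra $\sll\oplus\sll$. It is integrable by Lemma \ref{lem:J}, and it is not flat, as $\p_1$ has no such subalgebra. Replacing either factor by a Borel subalgebra gives, by Lemma \ref{lem:ns}, conjugates of $\h_{11}$ and $\h_{12}$. Invariance under $\h_{11}$ shows that the marking is the omitted one of row 11, which has degree at most $2$. It therefore cannot be $f=0$, and invariance under $\h_{12}$ shows that it is $\eta=0$.

So the markings outside the table are exactly the five models \eqref{five}. This proves part (2) of Theorem \ref{thm:engel}.

\medskip
\emph{Step 2: non-integrable entries have five symmetries.} Suppose the symmetry algebra $\s$ is larger than the algebra $\h$ from which the entry was obtained. By Lemma \ref{lem:J} it has a $5$-dimensional unipotent ideal $\fr w$ of codimension one. Then $\dim(\h\cap\fr w)\ge4$, so $\h$ contains no Cartan subalgebra of $\g$ and we are in rows 1--3. Thus $\h\cap\fr w$ is $\uu_{x_4}$, $\uu_{x_3}$ or $\uu_*$. It has codimension one in $\fr w$, so $\fr w$ normalizes it.

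In row 1, $\fr w\subset\fr n$ acts on the $(x_4,t)$-plane by nontrivial translations, which forces $\psi$ to be linear. In row 2 we get $\fr w=\fr m$, and in row 3 we get $\fr w=\uu_*+\spn{Y_3}$. In both rows $Y_3$ would then be a symmetry. Each of these conclusions is false.

\medskip
\emph{Step 3: the entries \eqref{six} have five symmetries.} Suppose $\dim\s\ge6$, and apply Lemma \ref{lem:ns}(1).

Let $\s$ lie in a parabolic subalgebra. By Proposition \ref{prop:solv} and Lemma \ref{lem:uni}, a $6$-dimensional solvable subalgebra of $\g$ contains a conjugate of some $\uu_\ell$. Indeed, if its ideal of nilpotent elements is $\uu_*$, it equals $\s_6\supset\uu_{x_4}$. So by \eqref{fact} the algebra $\s$ has no such subalgebra. Hence $\s$ is non-solvable of dimension $6$ and contains a conjugate of $\fr k$. Then the marking has degree one, a contradiction.

Let $\s$ have type $A_2$. It has no $4$-dimensional unipotent subalgebra, which excludes row 3. Its roots with respect to any of its Cartan subalgebras are long. This excludes $\h_5,\h_6,\h_9$ and $\h_{12}$, each of which has a short root.

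Let $\s$ have type $A_1\times A_1$. Its solvable subalgebras have dimension at most $4$, so $\h=\h_{12}$, and both factors of $\s$ are split. By Step 1 the marking has degree at most $2$, whereas $f=0$ has degree $3$.

\medskip
\emph{Step 4: equivalences.} By Steps 2 and 3, an equivalence between germs from the table is an element of $G$ conjugating their algebras $\h$. Algebras from different rows are not conjugate. For rows 4--12 this was shown in Section \ref{sec:sub}. Rows 1--3 contain no Cartan subalgebra of $\g$, and their ideals of nilpotent elements are $\uu_{x_4}$, $\uu_{x_3}$ and $\uu_*$. The first two are not conjugate by Lemma \ref{lem:uni}, and only the third has a $2$-dimensional derived algebra.

So both germs lie in one row. The equivalence belongs to $\Norm(\uu_\ell)$ in rows 1 and 2, and to $\Norm(\h)$ in the other rows. By Sections \ref{sec:noCartan} and \ref{sec:Cartan}, these groups identify two germs from the table exactly when they belong to the same entry. This completes the proof of Theorem \ref{thm:engel}. \qed

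\section{The tree of homogeneous models revisited}\label{sec:tree}

\subsection{Possible numbers of symmetries}

\begin{corollary}\label{cor:sharp}
No germ of a marked contact Engel structure has exactly seven symmetries. There are structures with four symmetries that are nowhere homogeneous.
\end{corollary}

\begin{proof}
A $7$-dimensional symmetry algebra lies in a parabolic subalgebra, and so has a $6$-dimensional solvable subalgebra. On a dense open set the structure is locally homogeneous, hence integrable by Lemma \ref{lem:J}, hence flat as in Step 3. By continuity $J,L,M,P,Q,R,S$ vanish everywhere. By \cite[Theorem 1]{MNS} the germ is flat and has nine symmetries.

Every marking $t=\psi(x_4)$ has the four symmetries $\fr n'$. Suppose $\psi'\ne0$ and there is a fifth symmetry on an open set. Then the marking is somewhere a non-integrable model whose symmetry algebra contains a $4$-dimensional unipotent subalgebra. This model is $t=x_4$ or lies in rows 1--3. In each case $\fr n'$ is an ideal in a $5$-dimensional algebra of symmetries, so $\psi$ satisfies an equation \eqref{ode} on some interval. For $\psi=\sin$ this is false.
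\end{proof}

\subsection{The integrable models}

Complete $\xi_4$ to a frame by $\xi_3=\pa_3-2t\pa_2+3t^2\pa_1+3x_2\pa_0$, $\xi_2=\pa_2-3t\pa_1$, $\xi_1=\pa_1$ and $\xi_0=\pa_0$. Write $t_i=\xi_it$ and $t_{ij}=\xi_j\xi_it$. By \cite[Section 3.2]{MNS},
\begin{gather*}
L=t_{33},\qquad M=6t_0-2t_2^2+6t_1t_3+t_{23},\qquad P=2t_0-t_2^2+2t_1t_3+t_{23},\\
Q=2t_{31}+t_{22}+3t_1t_2,\qquad R=-t_{21}-2t_1^2 .
\end{gather*}
Implicit differentiation of the equations of the entries \eqref{six} gives the following.

\begin{corollary}\label{cor:int}
There are exactly ten integrable homogeneous marked contact Engel structures. They are the first four models in \eqref{five} and these six:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
row 3, $c=1$ & $L=-(t-x_4)^{-3}$\\
row 6, $c=-1$ & $L=0$,\quad $M=\frac32P=(tx_4)^{-2}$\\
row 9, $c=\pi/2$ & $L=0$,\quad $M=\frac32P=-4(1+t^2)|w_3|^{-2}$\\
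row 5, $c=1$ & $L=M=0$,\quad $P=(2tx_4)^{-2}$\\
row 12, $c=\infty$, $\epsilon=\pm1$ & $L=M=P=Q=0$,\quad $R=-2f_t^{-2}$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

The first three lines are the three examples with five symmetries in \cite{MNS}. That paper left three branches undecided, and these are now settled. The branch $J\ne0$ contains all the non-integrable entries of Table \ref{tab:engel}. The branch $J=L=M=0$, $P\ne0$ contains exactly one homogeneous model. The branch $J=L=M=P=0$, $Q\ne0$ contains no homogeneous model with five symmetries.

\begin{remark}
The last line corrects the entry for the branch $R\ne0$ in \cite[Table 1]{MNS}, and it can be checked on its own. Let $t$ be a root of a cubic $f$ with $\Delta\ne0$. This marking is invariant under the transitive algebra $\h_{12}$. Differentiating $f=0$ gives $t_1=-1/f_t$ and $t_0=t_2=t_3=t_4=0$. Hence $J=L=M=P=Q=0$ and $R\ne0$. The statement of \cite[Theorem 2]{MNS} is not affected.
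\end{remark}

\section{General marked contact twisted cubic structures}\label{sec:curved}

\subsection{The curvature septic}

Call a frame $e_0,\dots,e_3$ of $\mathcal C$ \emph{adapted} if $\gamma$ is traced by
\[
e(t)=e_0+te_1+\tfrac12t^2e_2+\tfrac16t^3e_3 .
\]
The Lagrangian condition says that, for a suitably scaled contact form $\lambda$, the only nonzero values of $\lambda[e_i,e_k]$ with $i<k$ are $\lambda[e_0,e_3]=1$ and $\lambda[e_1,e_2]=-1$. Regard $t$ as a constant and put
\[
\tau(t)=\lambda\big[e(t),[e(t),e'(t)]\big].
\]
This polynomial of degree at most seven is computed from
\begin{equation}\label{tau}
\begin{gathered}
{}[e,e']=[e_0,e_1]+t[e_0,e_2]+\tfrac12t^2\big([e_0,e_3]+[e_1,e_2]\big)+\tfrac13t^3[e_1,e_3]+\tfrac1{12}t^4[e_2,e_3],\\
\lambda\big[e,\textstyle\sum c_ke_k\big]=c_3-tc_2+\tfrac12t^2c_1-\tfrac16t^3c_0 .
\end{gathered}
\end{equation}

Thus $\tau$ is a nonzero equivariant projection of the homogeneity one structure functions onto binary septics. That module occurs exactly once among the $2$-cochains of homogeneity one, and it is the module of the harmonic curvature \cite[Section 6.2.3]{MNS}. So $\tau$ is a nonzero multiple of the harmonic curvature. It vanishes on an open set if and only if the structure is locally Engel's there \cite[Section 4.2.8]{CS}; see \cite{EN} for a spinor formula. We call the structure \emph{curved} where $\tau\ne0$.

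We use the following result of Kruglikov and The (\cite[Theorem 2.4.6 and Section 3.4]{KT1}, \cite[Theorem 3.3]{KT2}). At a point $x$ where $\tau\ne0$, the symmetries vanishing at $x$ act faithfully on $\mathcal C_x$, as a subalgebra of the annihilator $\fr{ann}(\tau_x)\subset\fr{gl}(2,\R)$.

The change of frame $e_k\mapsto rs^ke_k$ replaces $\tau(t)$ by $rs^{-2}\tau(st)$. So a nonzero element of $\fr{ann}(\tau_x)$ is not scalar, and its flow fixes every complex root of $\tau_x$. If such an element exists, there are at most two distinct roots. They are real, since the degree is odd. In a suitable frame we then have $\tau_x=t^j$ with $0\le j\le3$. Define
\begin{equation}\label{hn}
h:e_k\mapsto(k+2-j)e_k,\qquad n:e_k\mapsto e_{k+1}\quad(e_4=0).
\end{equation}
Then $\fr{ann}(t^j)=\spn h$ for $j=1,2,3$, and $\fr{ann}(1)=\spn{h,n}$ with $[h,n]=n$.

\subsection{The curved models}

A homogeneous structure is determined locally by a transitive algebra $\s$, its isotropy subalgebra $\s_0$, and vectors $e_0,\dots,e_3\in\s$ representing an adapted frame. Conversely, such data define a homogeneous structure if the Lagrangian condition holds and $\s_0$ preserves the cubic. The invariant markings are the points of the cubic fixed by $\s_0$.

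The septic can be computed from \eqref{tau} with the brackets of $\s$. Indeed, passing to a local frame changes $[e,e']$ only by terms in $\fr{gl}(2,\R)e+\fr{gl}(2,\R)e'\subset\spn{e,e',e''}$, and these are orthogonal to $e$.

Table \ref{tab:curved} lists $6$-dimensional algebras spanned by $e_0,\dots,e_3,z$ and one isotropy element. This element acts by \eqref{hn}, with $[h,z]=(7-2j)z$ or $[n,z]=0$. Brackets that are not shown vanish. Let $\s_7$ be the algebra of row (a) extended by $n$, with $[h,n]=n$. It is also the algebra of row (f) with $a=b=0$, extended by the derivation $h$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|l|}
\hline
 & Isotropy & Brackets & Parameters & Marking\\ \hline
(a) & $h$, $j=0$ & $[e_0,e_1]=e_3$, $[e_0,e_3]=z$, $[e_1,e_2]=-z$ & & $[e_0]$\\ \hline
(b) & $h$, $j=1$ & $[e_0,e_1]=ce_2$, $[e_0,e_2]=(c+1)e_3$, & $c\in\R$ & $[e_0]$ or $[e_3]$\\
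 & & $[e_0,e_3]=z$, $[e_1,e_2]=-z$ & & \\ \hline
(c) & $h$, $j=2$ & $[e_0,e_2]=ce_2$, $[e_0,e_3]=2(c+1)e_3+z$, & $c\in\R$ & $[e_0]$ or $[e_3]$\\
 & & $[e_1,e_2]=-z$, $[e_0,z]=cz$ & & \\ \hline
(d) & $h$, $j=3$ & $[e_0,e_3]=z$, $[e_1,e_2]=2(c-1)e_2-z$, & $c\in\R$ & $[e_0]$ or $[e_3]$\\
 & & $[e_1,e_3]=3ce_3$, $[e_1,z]=3cz$ & & \\ \hline
(e) & $h$, $j=3$ & $[e_0,e_2]=2(1-c)(e_1-2ch)$, $[e_0,e_3]=z$, $[e_1,e_2]=-z$, & $c\ne1$ & $[e_0]$ or $[e_3]$\\
 & & $[e_1,e_3]=3ce_3$, $[e_1,z]=3cz$, $[e_2,z]=2c(1-c)e_3$ & & \\ \hline
(f) & $n$ & $[e_0,e_1]=ae_1+e_3+bn$, $[e_0,e_2]=ae_2$, & $16b\ne3a^2$ & $[e_3]$\\
 & & $[e_0,e_3]=ae_3+z$, $[e_1,e_2]=-z$, $[e_0,z]=2az-be_3$ & & \\ \hline
(g) & $n$ & $[e_0,e_1]=2e_0+e_3$, $[e_0,e_2]=2e_1$, $[e_0,e_3]=e_2+z$, & & $[e_3]$\\
 & & $[e_1,e_2]=e_2-z$, $[e_1,e_3]=e_3$, $[z,e_k]=2e_{k+1}$ & & \\ \hline
\end{tabular}
\caption{The curved homogeneous marked contact twisted cubic structures with six symmetries. In row (f), $(a,b)$ is identified with $(sa,s^2b)$ for $s>0$.}\label{tab:curved}
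\end{table}

\begin{theorem}\label{thm:curved}
A marked contact twisted cubic structure with at least six symmetries is, on a dense open set, locally equivalent to one of the following:
\begin{enumerate}
\item one of the five marked contact Engel structures \eqref{five};
\item the curved structure with symmetry algebra $\s_7$, isotropy $\spn{h,n}$ and marking $[e_3]$;
\item an entry of Table \ref{tab:curved}.
\end{enumerate}
The entries of Table \ref{tab:curved} are curved, have exactly six symmetries, and are pairwise inequivalent.
\end{theorem}

\begin{proof}
On the interior of $\{\tau=0\}$ apply Theorem \ref{thm:engel}. So assume $\tau\ne0$. After passing to a dense open set, the orbits of the symmetry algebra have locally constant dimension. The isotropy then acts trivially on the normal spaces of the orbits.

If the orbits were not open, the isotropy would have dimension at least $2$. It would contain the element $h$ with $j=0$, whose eigenvalues on the tangent space are $2,3,4,5,7$. None of these is zero, a contradiction. So the structure is homogeneous. Let $\s$ be its local symmetry algebra and $\s^{-1}\subset\s$ the preimage of $\mathcal C_x$. We fix a frame with $\tau_x=t^j$.

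\medskip
\emph{Isotropy of dimension two.} Here $j=0$, and $\ad h$ has the distinct eigenvalues $0,1,2,3,4,5,7$ on $\s$. Take eigenvectors $h,n,e_0,\dots,e_3$ and $z=[e_0,e_3]$. The weights and the Lagrangian condition determine all brackets except $[e_0,e_1]=ae_3$. Formula \eqref{tau} gives $\tau=a$, so $a=1$ and $\s=\s_7$. The only point fixed by $n$ is $[e_3]$.

\medskip
\emph{Semisimple isotropy.} If $\dim\s_0=1$ and $\s_0\ne\spn n$, we may assume $\s_0=\spn h$. For $j=0$ this uses a change of frame in $\exp\spn n$.

The eigenvalues of $\ad h$ on $\s^{-1}$ are distinct, except that $0$ is double for $j=2,3$. In those cases a lift of $e_{j-2}$ satisfies $[h,e_{j-2}]=\mu h$. Both $h$ and $e_{j-2}$ preserve the one-dimensional eigenspace of $\ad h$ in $\s$ with eigenvalue $2$. So their commutator acts there by zero, and $\mu=0$. Hence all $e_k$ can be lifted to eigenvectors, and $\s$ is graded by $\ad h$. The lifts are unique, except that a multiple of $h$ can be added to $e_{j-2}$ for $j=2,3$. We fix this freedom by $[e_0,e_1]=0$.

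For $j=0$ we obtain row (a), as above.

For $j=1$ the weights of $e_0,\dots,e_3,z$ are $1,\dots,5$. The undetermined brackets are $[e_0,e_1]=ce_2$ and $[e_0,e_2]=be_3$, and the Jacobi identity holds by weight. Since $\tau=(b-c)t$, we obtain row (b).

For $j=2$ put $z=-[e_1,e_2]$. The weights are $0,1,2,3,3$, so $[e_0,e_2]=ce_2$ and $[e_0,e_3]=be_3+z$. The Jacobi identity is equivalent to $[e_0,z]=cz$. Since $\tau=(\frac b2-c)t^2$, we obtain row (c).

For $j=3$ put $z=[e_0,e_3]$. The weights are $-1,0,1,2,1$, so
\[
[e_0,e_2]=ae_1+a'h,\qquad [e_1,e_2]=pe_2-z,\qquad [e_1,e_3]=3ce_3,\qquad [e_2,z]=de_3,
\]
and $[e_2,e_3]=[e_3,z]=0$. The Jacobi identities for $(e_0,e_1,e_3)$ and $(e_0,e_1,e_2)$ give $[e_1,z]=3cz$ and $[e_0,z]=p[e_0,e_2]$. Those for $(e_1,e_2,z)$, $(e_0,e_2,e_3)$ and $(e_0,e_2,z)$ give
\[
pd=0,\qquad 3ac+2a'+d=0,\qquad d=3ac+a'+ap,\qquad p(ap+a')=0 .
\]
If $p\ne0$, these imply $d=a'=a=0$. If $p=0$, they say that $a'=-2ac$ and $d=ac$. In both cases $[e_0,z]=0$, which gives the identities for $(e_0,e_1,z)$ and $(e_0,e_3,z)$. The remaining triples have weight at least $3$. Since $\tau=(\frac a2-\frac p2+c)t^3$, we obtain row (d) if $a=0$ and row (e) if $a\ne0$.

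The remaining changes of frame are $e_k\mapsto s^{k+2-j}e_k$. They are induced by automorphisms of the graded algebra $\s$, so the row and the parameter $c$ are invariants. The points fixed by $h$ are $[e_0]$ and $[e_3]$. They are inequivalent, because $\tau$ vanishes there to orders $j$ and $7-j$. The stabilizer of the marking in $\fr{ann}(\tau)$ is $\spn h$, so there are exactly six symmetries. The one exception is $j=0$ with marking $[e_3]$, which is the $\s_7$ model.

\medskip
\emph{Nilpotent isotropy.} Let $\s_0=\spn n$, so $j=0$, and put $D=\ad n$. Choose a lift $e_0$ and put $e_k=D^ke_0$ for $k\le3$. Then $De_3=\mu n$ for some $\mu$.

The vector $u=[e_0,e_1]$ lies in the $5$-dimensional space $\s^{-1}$, on which $D^5=0$. The Leibniz rule gives $D^5u=-5\mu e_3$, so $\mu=0$. Adding $sn$ to $e_0$ adds $se_2$ to $u$ modulo $n$. We use this to remove the $e_2$-component of $u$, which fixes the lift. The $e_3$-component of $u$ is $\tau(0)=1$. Thus
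\[
[e_0,e_1]=2pe_0+ae_1+e_3+bn .
\]
Define $z$ by $[e_1,e_2]=pe_2-z$. Applying $D,\dots,D^4$ to $u$ yields
\[
[e_0,e_2]=2pe_1+ae_2,\qquad [e_0,e_3]=pe_2+ae_3+z,\qquad [e_1,e_3]=pe_3,\qquad [e_2,e_3]=0,
\]
and hence $Dz=0$. The Jacobi identity for $(e_0,e_1,e_2)$ gives
\[
[e_0,z]=-2p^2e_1-3pae_2-be_3+2az,
\]
and then $[e_k,z]=D^k[e_0,z]$. The identity for $(e_0,e_1,z)$ now reads
\[
10p^2a\,e_2+(3pb+6pa^2)e_3-10pa\,z=0 .
\]
So $p=0$ or $a=b=0$.

The remaining changes of frame are $\exp(sD)$, which is an automorphism, and $e_k\mapsto s^{k+2}e_k$, $n\mapsto sn$. The latter sends $(p,a,b)$ to $(s^3p,s^2a,s^4b)$. We obtain the brackets of row (f) with the stated identification, or those of row (g) with $p=1$.

Both are Lie algebras. In row (f), $e_0$ acts as a derivation on the free $3$-step nilpotent algebra generated by $n$ and $e_1$. In row (g), $z-2n$ is central and $D$ is a derivation. The identity for $(e_0,e_1,e_2)$ holds, and applying $D$ to it gives the other three triples of the $e_k$.

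The marking must be $[e_3]$. It remains to decide when it has a seventh symmetry. This happens exactly when the algebra is a transitive subalgebra of $\s_7$ with isotropy $\spn n$. Such a subalgebra contains $\tilde e_0=e_0+\mu h$ for some $\mu\in\R$. Every $\mu$ occurs, since $\spn{n,e_1,e_2,e_3,z}$ is an ideal of $\s_7$. With $\tilde e_1=[n,\tilde e_0]=e_1-\mu n$ we find
\[
[\tilde e_0,\tilde e_1]=4\mu\tilde e_1+e_3+3\mu^2n .
\]
So there are seven symmetries if and only if $p=0$ and $16b=3a^2$.
\end{proof}

Each annihilator $\fr{ann}(t^j)$ fixes $[e_3]$, the root of highest multiplicity. A curved unmarked structure with nonzero isotropy therefore has a canonical marking, and Theorem \ref{thm:curved} gives the following.

\begin{corollary}
The curved homogeneous contact twisted cubic structures with at least six symmetries are, without repetition, the $\s_7$ model and the structures of rows (b)--(g) of Table \ref{tab:curved} with the marking forgotten.
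\end{corollary}

\end{document}
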